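# Hyperbolicity and Wada Fate Boundaries on the Double van der Waals Potential Energy Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the double van der Waals potential has identified the boundaries between dynamical fates with the invariant manifolds of three families of periodic orbits. We determine these boundaries rigorously for the parameters of that work and every energy $0<E\le0.01$. The trajectories trapped between the orbits form a uniformly hyperbolic set with a complete three-letter coding. The three fates share a single boundary, which is the stable set of this invariant set. For well-separated wells, the same description holds on more than 99.8% of the energy range of the inner orbits. We also prove that the three families disappear in a strict order and that infinitely many bifurcation energies accumulate at the first disappearance.

## I. Introduction

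In a roaming reaction, a fragment of a dissociating molecule wanders over an almost flat part of the potential energy surface before it reacts [1]. Two wells in a flat plane give a minimal model of this motion. Carpenter et al. [2] and González Montoya and Wiggins [3] studied the case of two Morse wells.

González Montoya, García-Garrido, Aguilar-Sanjuan and Wiggins [4] introduced the van der Waals version. They found an orbit $\Gamma_1$ around both wells, a figure-eight orbit $\Gamma_2$, and an orbit $\Gamma_3$ around each well. These disappear near $E=0.066$, $0.029$ and $0.019$, respectively. From Lagrangian descriptors and fate maps, they concluded that the fates are separated by the stable and unstable manifolds of these orbits, together with the edges of the stopping regions. This evidence is numerical. So is the later study of merged wells at negative energy [5]. Recent rigorous statements for Chesnavich's roaming model also start from a numerically established hypothesis [6].

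Chaotic scattering by two wells was explored numerically in [7]. Symbolic dynamics has been proved for sums of potentials with suitably separated compact supports [8], which does not cover overlapping wells. A boundary shared by three basins is called a *Wada boundary* [9]. Such boundaries have been studied for binary black holes and for a surface of constant negative curvature [10].

This work gives an exact description of the fate boundaries for the potential of [4], at its original parameters. The description confirms the numerical picture and corrects it in one respect. The periodic orbits bound each individual band of the fate map, but their manifolds account for only countably many points of a Cantor set of boundary points.

The geometric tools are classical: Birkhoff's curve shortening [11], and the coding of geodesics by Hadamard and Morse [12]. Klein and Knauf [13] and Montgomery [14] applied them to mechanical systems whose Jacobi metric has no positive curvature. Here the wells are positively curved. The main new step is to enclose all the positive curvature inside the orbits $\Gamma_3$ by explicit barriers.

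Section II describes the model. Section III constructs the periodic orbits and the barriers. Section IV proves the results on fates, roaming and bifurcations. Section V gives the conclusions.

## II. The Double van der Waals Model

The potential of [4] is

$$V(x,y)=-\frac{W_0k^6}{((x-d)^2+y^2+k^2)^3}-\frac{W_0k^6}{((x+d)^2+y^2+k^2)^3}.$$

We measure lengths in units of $k$ and energies in units of $W_0$, and rescale time $\tau$ so that the mass is one. From now on $d$ stands for $d/k$, and $\epsilon=E/W_0>0$. The parameters of [4], $W_0=1/2$ and $k=d=1$, become $d=1$ and $\epsilon=2E$. With $q=(x,y)$ and $a=(d,0)$, put

$$s=1+|q-a|^2,\qquad \sigma=1+|q+a|^2=s+4dx,\qquad t=s/\sigma,\qquad u=s^{-3}+\sigma^{-3}.$$

The motion satisfies $\ddot q=\nabla u$ and $|\dot q|^2=2(\epsilon+u)$. Reflections in the two axes are symmetries, and each axis is an unbounded trajectory. On the half-plane $x\ge0$ we have $t\le1$.

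We will use two identities:

$$\tfrac12\tfrac{d^2}{d\tau^2}|q|^2=2(\epsilon+u)+q\cdot\nabla u,\tag{1}$$

$$\ddot y=-6(s^{-4}+\sigma^{-4})\,y.\tag{2}$$

The term $q\cdot\nabla u$ is bounded and vanishes at infinity. By (1), all bounded trajectories with $\epsilon$ bounded away from zero lie in a fixed disc, and there are none for large $\epsilon$. By (2) and Sturm comparison, the time between successive crossings of the $x$-axis within that disc lies between two positive constants.

## III. Geometry based on the Classical Action

By Maupertuis' principle, the trajectories of energy $\epsilon$ are the geodesics of the complete Jacobi metric $(\epsilon+u)|dq|^2$. Shortest curves always refer to this metric. We use two standard facts.

**(M)** Consider a domain whose boundary consists of geodesic or strictly convex pieces, with interior corner angles less than $\pi$. Its shortest paths, and its shortest loops in a nontrivial homotopy class, are smooth geodesics. Tangent geodesics coincide. Hence, away from its endpoints, such a curve can touch the boundary only by running along a geodesic piece.

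**(R)** Call the fixed geodesic of an isometric reflection a *mirror*. A shortest path not contained in a mirror cannot meet it twice, unless the two points are its endpoints. Otherwise, reflecting the part between them would give a shortest path with a corner.

**Lemma 1.** *Let $H$ be the plane or the half-plane $x>0$. If $H$ contains a bounded trajectory, then it contains a simple closed trajectory that encloses all the other bounded trajectories in $H$.*

*Proof.* Let $N\subset H$ be the union of these trajectories. It is compact by (1), because a limiting trajectory that touched the $y$-axis would be that axis.

Consider the loops in $H\setminus N$ with winding number one about every point of $N$. Their lengths have an infimum $L>0$. A minimising sequence $\gamma_n$, parametrised at constant speed, has a subsequence converging uniformly to a loop $\gamma$.

In a small strongly convex ball, $N\cup\partial H$ is a union of geodesic chords, each of which divides the ball into two convex parts. A short subarc of $\gamma_n$ can therefore be deformed, within $H\setminus N$, to the geodesic segment with the same ends. This cannot reduce the length of the loop below $L$. It follows that $\gamma$ is a closed geodesic of length $L$, and so $\gamma\subset N$.

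No trajectory in $N$, including $\gamma$, crosses $\gamma$ transversally, since it would then meet $\gamma_n$ for large $n$. Thus $\gamma$ traces a simple closed curve. Every other point of $N$ has winding number one and lies inside it. ∎

We define $\Gamma_1$ and $\Gamma_3^+$ as these outermost orbits for the plane and the half-plane. The orbit $\Gamma_3^-$ is the mirror image of $\Gamma_3^+$. By uniqueness, each of them is symmetric about the $x$-axis, so it meets that axis at exactly two points, at right angles. When $\Gamma_3^\pm$ exist, they lie strictly inside $\Gamma_1$. We write $X$ for the closed region inside $\Gamma_1$ and outside $\Gamma_3^\pm$.

An *$n$-arc* is a trajectory that leaves the origin, stays in $x>0$, and is perpendicular to the $x$-axis at its $n$th return to that axis. For $n=1$ we also require that it has no self-intersection. Reflections in the axes extend an $n$-arc to a periodic orbit that crosses itself at the origin. The figure-eight $\Gamma_2$ is the case $n=1$.

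**Lemma 2.** *If $\Gamma_3^+$ exists, then for every $n\ge1$ there is an $n$-arc outside it.*

*Proof.* Let $Y$ be the universal cover of the half-plane $x\ge0$ with the inside of $\Gamma_3^+$ removed. The two remaining pieces of the $x$-axis lift to consecutive mirrors $M_j$, $j\in\mathbb Z$, with a lift of the origin on $M_0$. Take a shortest path from this point to $M_n$.

By (M), the path has no interior contact with $\partial Y$. It cannot end on $\partial Y$ either, because $M_n$ meets $\partial Y$ at right angles and minimality would force a tangency. So it ends perpendicularly on $M_n$. By (R), it crosses each of $M_1,\dots,M_{n-1}$ once and does not return to $M_0$. For $n=1$ it lies in one quadrant and is simple. ∎

Let $K$ be the Gaussian curvature of the Jacobi metric, and put

$$Q(t)=1+4t^3-(6+12d^2)t^4+4t^5+t^8 .$$

**Lemma 3.** *At a point with $x\ge0$, we have $K<0$ if $Q(t)<0$, or if*

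$$\epsilon\,(1+t^4)\,s^3(3s-4)>Q(t).\tag{3}$$

*Proof.* The curvature is $K=-[\epsilon\Delta u+u\Delta u-|\nabla u|^2]/[2(\epsilon+u)^3]$. We have $|\nabla s|^2=4(s-1)$, the same identity for $\sigma$, and $\nabla s\cdot\nabla\sigma=2(s+\sigma-2-4d^2)$. These give

$$\Delta u=12s^{-5}\left[3s-4+t^4(3s-4t)\right],\qquad u\Delta u-|\nabla u|^2=-12s^{-8}Q(t).$$

If $Q<0$, the second identity forces $\Delta u>0$, so $K<0$. Condition (3) suffices because $t\le1$. ∎

A *barrier* is a convex closed $C^1$ curve in $x>0$, made of finitely many circular arcs, that bends strictly less than the trajectories tangent to it. On an arc with centre $c$ and radius $R$, this means $(c-q)\cdot\nabla u>2(\epsilon+u)$. Put

$$b=R^2-1-|c-a|^2,\qquad b'=R^2-1-|c+a|^2 .$$

On the arc, $(q-c)\cdot\nabla s=s+b$ and $(q-c)\cdot\nabla\sigma=\sigma+b'$. The barrier condition is therefore

$$\Psi(s,t):=s(1+t^3)+3b+3b't^4-2\epsilon s^4>0.\tag{4}$$

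A barrier remains a barrier at all lower energies.

**Lemma 4.** *If there is a barrier, then $\Gamma_3^+$ exists and strictly encloses it.*

*Proof.* The barrier is a strictly convex boundary of its exterior in the Jacobi metric. By (M), a shortest loop around it in $x\ge0$ is a closed geodesic that touches neither the barrier nor the $y$-axis. Now apply Lemma 1. ∎

The function $Q(t)/t^4$ decreases on $(0,1]$ from $+\infty$ to $4-12d^2$. For $d>1/\sqrt3$, it therefore has a unique root $\theta\in(0,1)$.

**Proposition 1.** *In each of the following cases, $\Gamma_3^\pm$ exist, and $K<0$ on and outside them:*

1. *$d=1$ and $0<\epsilon\le0.02$;*
2. *$d>1/\sqrt3$ and $0<\epsilon\le(1-\sqrt\theta)^6/(128\,d^6\theta^3)$;*
3. *$d\ge6$ and $0<\epsilon\le0.0624$.*

*For $d\ge6$ and $\epsilon>0.0625$, the orbits $\Gamma_3^\pm$ do not exist.*

*Proof.* By Lemma 4 and symmetry, it suffices in each case to find a barrier outside which $K<0$ in $x\ge0$.

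*Case 2.* The curve $t=\theta$ is the circle with centre $c=(d\frac{1+\theta}{1-\theta},0)$ and $R^2=|c|^2-d^2-1$. It surrounds $a$, where $Q>0$. Outside it $Q<0$, so $K<0$. On it,

$$s=\frac{4dx\theta}{1-\theta}<S:=\frac{4d^2\theta}{(1-\sqrt\theta)^2},\qquad \beta:=b+b'\theta^4=4d^2(\theta+\theta^2+\theta^3)-2(1+\theta^4).$$

With $z=\theta+1/\theta\ge2$, the equation $Q(\theta)=0$ reads $12d^2=z^4-4z^2+4z-4$. Hence

$$\beta/\theta^2\ge12d^2-2z^2+4=z(z-2)(z^2+2z-2)\ge0 .$$

So (4) holds for $\epsilon\le1/(2S^3)$, which is the stated range.

*Case 3.* First repeat the previous construction with $2/9$ in place of $\theta$. For $d\ge6$ we have $Q(2/9)<0$ and $S<3.2d^2<3\beta$. Thus $\Psi>2s-2\epsilon s^4$, which covers $\epsilon\le0.03\,d^{-6}$.

Next take circles centred at $a$, with $2.01\le s=1+R^2\le1+0.81d^2$. On such a circle $b=s-2$ and $|\sigma+b'|\le2\sqrt{s\sigma}$. Also $t\le\bar t:=s/(1+(2d-R)^2)$. Therefore

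$$\Psi\ge2s\,(2-3/s-4\bar t^{\,3}-\epsilon s^3).$$

Moreover $Q\le1+8t^3-437t^4<1.001$. By (3), this circle covers the energies

$$\frac{1.001}{s^3(3s-4)}<\epsilon<\frac{2-3/s-4\bar t^{\,3}}{s^3}.$$

We have $\bar t<0.05$ for $s\le5$, and $\bar t<0.68$ always. So $(3s-4)(2-3/s-4\bar t^{\,3})$ exceeds $1.02$ for $s\le5$ and $1.5$ for $s\ge5$. The intervals are thus nonempty. They vary continuously with $s$, so their union is an interval. At $s=2.01$ the upper end exceeds $0.0624$. At $R=0.9d$ the lower end is below $1.001/(3R^8)<0.022\,d^{-6}$. This proves case 3.

*Nonexistence.* At the point of $\Gamma_3^+$ farthest from $a$, the circle centred at $a$ has $\Psi\ge0$. Hence

$$\epsilon\le(2s-3)/s^4+(3\sqrt t-1)/\sigma^3 .$$

If $t\le1/9$, the right side is at most $1/16$. Otherwise $\sigma>37$ gives $s>4$, and the right side is below $5/256+2/37^3<1/16$.

*Case 1.* We use seven ovals, each symmetric about the $x$-axis. The upper half starts at $q_0=(x_0,0)$. Its $j$th arc has radius $R_j$ and outward normal $(-\cos\psi,\sin\psi)$ for $\psi_{j-1}\le\psi\le\psi_j$, with $\psi_0=0$. The centre and endpoint of this arc are

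$$c_j=q_{j-1}+R_j(\cos\psi_{j-1},-\sin\psi_{j-1}),\qquad q_j=(x_j,y_j)=c_j+R_j(-\cos\psi_j,\sin\psi_j).\tag{5}$$

The last arc ends on the $x$-axis at $\psi=180^\circ$. Table I gives the data. Write $s_j,t_j$ for the values of $s,t$ at $q_j$. We reduce both required properties to inequalities at these nodes.

First, $s$ increases and $t$ decreases along the upper half. The height of the centre changes by $(R_j-R_{j+1})\sin\psi_j$ at each node and is zero on the first and last arcs. The radii first decrease and then increase, so every centre has $c_y\ge0$. Hence

$$ds/dx=2(c_x+c_y\cot\psi-1)$$

is continuous and nonincreasing. It is positive, because the last centre has $c_x>1$. It also follows that $s-x\,ds/dx$ is nondecreasing. Its initial value $2-x_0^2-2x_0R_1$ is positive. So $s/x$ decreases, and with it $t=s/(s+4x)$.

On arc $j$, the pair $(s,t)$ therefore lies in the rectangle $[s_{j-1},s_j]\times[t_j,t_{j-1}]$. The function $\Psi$ is concave in $s$, and $\partial_t\Psi=3t^2(s+4b't)$ can change sign only from positive to negative. Its minimum over the rectangle is thus attained at a corner. Let $\Psi_j$ be the least of the four corner values at $\epsilon=\epsilon_+$. If every $\Psi_j$ is positive, the oval is a barrier for $\epsilon\le\epsilon_+$.

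For the curvature, note that $Q'(t)=4t^2(3-18t+5t^2+2t^5)<0$ on $[0.2,1]$, and that every $t_j$ exceeds $0.2$. A point with $0\le x\le x_0$ has $t>0.6$, so $Q<0$ there. A point outside the oval with $x_{j-1}\le x\le x_j$ has $s\ge s_{j-1}$ and $t\ge t_j$. The bounds for the last arc also hold to the right of the oval, since $s/x\ge x-2+2/x$ and this bound increases for $x>\sqrt2$. By (3), $K<0$ outside the oval as soon as $\epsilon$ exceeds every

$$\eta_j=\frac{Q(t_j)}{(1+t_j^4)\,s_{j-1}^3(3s_{j-1}-4)} .\tag{6}$$

In Table I, each oval has $\Psi_j>0$ and $\eta_j<\epsilon_-$ for all $j$. The seven energy ranges cover $(0,0.02]$. ∎

**Table I.** Barriers for $d=1$ and their ranges $[\epsilon_-,\epsilon_+]$. The values $x_0$, $\psi_j$ (in degrees) and $R_j$ are exact, except that the last radius of ovals 1–6 is $y_{j-1}/\sin\psi_{j-1}$. That radius and the nodes are shown to four decimals. The row Ψ gives lower bounds for $\Psi_j$. The row η gives upper bounds for $10^3\eta_j$, and a dash means $\eta_j<0$. Each column follows from the previous one by elementary arithmetic in (4)–(6).

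```
Oval 1: x0 = 0.135, range [0.016, 0.02]
ψ  10     18     27     40     52      68      86      105     130     180
R  1.90   1.63   1.35   1.19   1.08    1.07    1.10    1.16    1.26    1.3910
x  .1639  .2189  .2999  .4487  .6111   .8690   1.2043  1.5855  2.0693  2.5662
y  .3299  .5506  .7463  .9710  1.1278  1.2767  1.3541  1.3174  1.0656  0
Ψ  .02    .05    .02    .05    .04     .04     .03     .03     .14     .48
η  -      -      -      9.5    15.6    15.8    12.0    8.6     6.4     4.9

Oval 2: x0 = 0.12, range [0.0105, 0.016]
ψ  10     18     27     42      53      65      85      115     180
R  2.08   1.71   1.39   1.20    1.08    1.06    1.09    1.18    1.4325
x  .1516  .2093  .2928  .4702   .6229   .8128   1.1785  1.7800  2.6071
y  .3612  .5927  .7942  1.0524  1.1922  1.3063  1.4043  1.2983  0
Ψ  .02    .02    .02    .02     .07     .08     .05     .16     1.37
η  -      -      -      6.6     10.3    10.43   9.7     7.0     4.8

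Oval 3: x0 = 0.095, range [0.005, 0.0105]
ψ  10     18     28     45      58      74      95      180
R  2.53   1.90   1.48   1.24    1.12    1.12    1.17    1.5601
x  .1334  .1976  .2984  .5164   .7149   .9997   1.4241  2.8483
y  .4393  .6965  .9340  1.2287  1.3865  1.5133  1.5542  0
Ψ  .02    .04    .02    .02     .08     .08     .11     .48
η  -      -      -      2.0     4.8     4.93    4.1     3.2

Oval 4: x0 = 0.07, range [0.0016, 0.005]
ψ  10     20     32      52      70      100     180
R  3.31   2.13   1.53    1.28    1.20    1.28    1.8186
x  .1203  .2164  .3566   .6541   .9824   1.6425  3.1453
y  .5748  .9334  1.2209  1.5513  1.7333  1.7910  0
Ψ  .02    .04    .02     .07     .10     .12     2.43
η  -      -      -       .50     1.57    1.53    .99

Oval 5: x0 = 0.05, range [0.00025, 0.0016]
ψ  10     26      60      85      110     135     180
R  4.55   2.40    1.58    1.53    1.74    2.00    2.4562
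x  .1191  .3256   .9557   1.5873  2.3341  3.0642  3.7837
y  .7901  1.4254  2.1011  2.3003  2.2020  1.7368  0
Ψ  .05    .03     .02     .06     .10     .88     5.18
η  -      -       -       .22     .15     .10     .08

Oval 6: x0 = 0.03, range [0.00001, 0.00025]
ψ  7      20      40      85      110     180
R  7.50   3.60    2.26    1.85    2.15    3.1059
x  .0859  .2762   .6686   1.9246  2.8473  4.8909
y  .9140  1.7066  2.3863  3.0401  2.9186  0
Ψ  .05    .05     .08     .25     3.84    7.90
η  -      -       -       -       .008    .009

Oval 7: x0 = 0.1, range (0, 0.00001]
A single circle: R = 3.61, x1 = 7.32, Ψ > 3.16, η < 0.
```

## IV. Fate Boundaries, Roaming and Bifurcations

Suppose that $\Gamma_3^\pm$ exist. The *natural regions* $A$, $B$ and $C$ are the inside of $\Gamma_3^-$, the inside of $\Gamma_3^+$ and the outside of $\Gamma_1$. The *fate* of a state over $X$ is the first region that its trajectory enters.

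We also allow *circular regions*: two discs inside $\Gamma_3^\mp$, and the outside of a circle enclosing $\Gamma_1$. The regions of [4], with radii $0.5$ and $5.5$, are of this kind for $0.0005\le E\le0.01$. Indeed, $s>1.7$ on every oval of Table I, and (1) is positive for $|q|\ge5.5$, where $|q\cdot\nabla u|\le12|q|/(|q|-1)^7<0.002$.

The $x$-axis meets $X$ in a left, a middle and a right segment, which we call the *seams* $\mathsf l,\mathsf m,\mathsf r$. The saddle lies on $\mathsf m$. The *itinerary* of a trajectory lists the seams that it crosses. A word is *admissible* if consecutive letters differ. The orbits $\Gamma_1$, $\Gamma_2$, $\Gamma_3^-$ and $\Gamma_3^+$ repeat the words $\mathsf{lr}$, $\mathsf{mrml}$, $\mathsf{lm}$ and $\mathsf{mr}$.

The seams cut $X$ into two right-angled geodesic hexagons. Their lifts tile the universal cover $\widetilde X$ in the pattern of a trivalent tree. Admissible words correspond to paths without backtracking in this tree. Every lifted seam is a mirror, so by (R) shortest paths have admissible itineraries.

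Each boundary line of $\widetilde X$ covers one of $\Gamma_3^-,\Gamma_3^+,\Gamma_1$. We label it $A$, $B$ or $C$ accordingly. A boundary line meets seams of only two letters. Given a lifted seam and a label, we can therefore find a line with that label lying wholly on either chosen side of the seam, by crossing a seam of the third letter if necessary.

The first theorem requires no curvature condition.

**Theorem 1.** *Consider any $d$ and any energy at which $\Gamma_3^\pm$ exist, with natural or circular regions.*

*(a) For each of the nine transitions between $A,B,C$ and each finite admissible word, there is a trajectory that makes this transition and contains this word in its itinerary. For the natural regions and each $n\ge1$, there is a roaming trajectory $A\to B$ with itinerary exactly $(\mathsf{rl})^n$. It circles both wells and never crosses $\mathsf m$.*

*(b) Let $q$ be an interior point of $X$ off the $x$-axis. Uncountably many momentum directions at $q$ lie on the boundary of all three fates and on the stable manifold of no periodic orbit.*

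*Proof.* (a) Choose boundary lines with the required labels before the first seam and beyond the last seam of the word. A shortest path between them exists, since every competitor crosses a fixed compact seam. By (M), it is the required trajectory.

For circular regions, attach to each of these two lines the universal cover of the annulus between the orbit and its circle. Then minimise between the two far edges. The minimiser is a trajectory that meets no region between its ends. It contains a shortest path of $\widetilde X$ joining the two lines.

For $(\mathsf{rl})^n$, choose the $A$-line of the first hexagon and the $B$-line of the last. An extra crossing could occur only at a seam meeting one of these lines. Reflecting the end of the path in that seam would give a minimiser with a corner, which is impossible.

(b) Fix an infinite admissible word $w$ and a fate. Minimise from $q$ to a line with that label beyond the $n$th seam of $w$, or to the far edge of the strip attached to that line. This gives a trajectory with the chosen fate. Its initial part is a shortest path of $\widetilde X$ that follows the first $n$ letters of $w$. As $n\to\infty$, a subsequence converges to a minimising ray from $q$ with itinerary $w$.

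Distinct minimising rays from $q$ never meet again. If two of them have itinerary $w$, then so does every minimising ray between them. Different words with more than one ray thus determine disjoint sectors at $q$, and there are only countably many such words.

For every other word, the unique ray is a limit of trajectories of each fate. A ray asymptotic to a periodic orbit has an eventually periodic itinerary, which excludes only countably many further words. ∎

Let $\Lambda$ be the set of states that remain over $X$ for all time. Let $W^s(\Lambda)$ be the set of states that remain over $X$ for all positive times. In the next theorem, stable manifolds are restricted to such states, and boundaries and closures are taken in the energy surface over the interior of $X$.

**Theorem 2.** *Assume one of the three cases of Proposition 1, for example $W_0=1/2$, $k=d=1$ and $0<E\le0.01$. Use the natural regions.*

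*(a) The set $\Lambda$ is uniformly hyperbolic and contains $\Gamma_1$, $\Gamma_2$ and $\Gamma_3^\pm$. Modulo the reflection $p_y\mapsto-p_y$, its return map to $y=0$ is conjugate to the shift on all admissible bi-infinite words.*

*(b) The boundary of each of the three fates is exactly $W^s(\Lambda)$. This set has zero volume. It is the closure of the stable manifold of any one periodic orbit in $\Lambda$.*

*(c) At each interior point of $X$ off the $x$-axis, $W^s(\Lambda)$ meets the circle of momenta in a Cantor set. Each gap has a single fate. Its two ends lie on the stable manifolds of $\Gamma_3^-$, $\Gamma_3^+$ or $\Gamma_1$, according as the fate is $A$, $B$ or $C$, with one end for each sense of rotation. Only countably many points of the Cantor set lie on stable manifolds of periodic orbits.*

*The same statements hold in backward time with unstable manifolds.*

*Proof.* By Proposition 1 and compactness, $K\le-\kappa<0$ on $X$. Since $\partial X$ is geodesic, $\widetilde X$ is a CAT$(-\kappa)$ space [15]. We use three standard consequences:

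- Every geodesic is the unique shortest path between any two of its points.
- Two complete geodesics at bounded distance coincide.
- Two rays at bounded distance approach each other, and they coincide if they start at the same point.

(a) Every complete geodesic in $\widetilde X$ has an admissible bi-infinite itinerary. Conversely, given such a word, join its $(-n)$th hexagon to its $n$th by a shortest path. These paths cross a fixed hexagon, so a subsequence converges to a geodesic realising the word. This geodesic is unique, because two realisations stay at bounded distance. Crossings of seams are transversal, so the coding is a continuous bijection between compact spaces, and hence a conjugacy.

Uniform hyperbolicity follows in the usual way from the Jacobi equation $J''=-KJ$. With $K\le-\kappa$, the cone $JJ'\ge0$ is strictly invariant and exponentially expanded in forward time. The same holds for $JJ'\le0$ in backward time.

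(b) A trajectory from the interior of $X$ can reach $\partial X$ only transversally. The three fates are therefore disjoint open sets whose union has complement $W^s(\Lambda)$. So their boundaries lie in $W^s(\Lambda)$.

Every ray is now minimising and is determined by its starting point and itinerary. The proof of Theorem 1(b) then shows that it is a limit of each fate. States over the $x$-axis are handled by flowing for a short time.

For density, follow a given ray for $n$ letters and continue with the itinerary of the chosen periodic orbit. Inserting one or two letters keeps the word admissible and selects the correct side of the $x$-axis. The resulting rays are asymptotic to that orbit, and they converge to the given ray as $n\to\infty$.

The curvature is also negative in a collar of $X$, where the distance from $X$ is strictly convex along geodesics that are not normal to $\partial X$. Hence $\Lambda$ is locally maximal. By (a), it is transitive with dense periodic orbits, so it is a basic set. The stable set of a basic set of a $C^2$ flow has positive volume only if the set is an attractor [16]. Here trajectories arbitrarily close to $\Lambda$ leave the collar, so the volume is zero.

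(c) The itinerary identifies the rays from $q$ homeomorphically with the one-sided admissible words, which form a Cantor set. Only countably many of these words are eventually periodic.

Each point of a boundary line $\ell$ is joined to $q$ by exactly one geodesic. The directions that exit through $\ell$ therefore form an open interval. Its endpoints are the rays asymptotic to the two ends of $\ell$. These intervals are exactly the gaps. ∎

We now turn to the bifurcations. Let $E_1$, $E_3$ and $E^{(n)}$ be the suprema of the energies at which $\Gamma_1$, $\Gamma_3^\pm$ and an $n$-arc exist, respectively. Write $E_2=E^{(1)}$ for the figure-eight.

**Theorem 3.** *Suppose that $\Gamma_3^\pm$ exist at some positive energy, as they do for every $d>1/\sqrt3$. Then*

$$E_3<E^{(n)}<E_1<\infty\quad\text{for all }n\ge1,\qquad \lim_{n\to\infty}E^{(n)}=E_3 .$$

*In particular $E_3<E_2<E_1$, and infinitely many distinct energies $E^{(n)}$ lie between $E_3$ and $E_2$. For $E>E_1$, every trajectory escapes in both time directions.*

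*Proof.* Equation (1) gives $E_1<\infty$. Above $E_1$ there is no bounded trajectory, by Lemma 1. There is no bounded half-trajectory either, since its limit set would contain a bounded trajectory. Equation (1) then gives escape.

At $E=E_3$ the orbit $\Gamma_3^+$ exists, because a limit of bounded trajectories in $x>0$ is again such a trajectory. Fix the domain $Y$ of Lemma 2 at this energy, and minimise in $Y$ with the metric of a slightly larger energy $E$. As $E\downarrow E_3$, these minimisers subconverge uniformly to minimisers for $E_3$, all of which avoid the lift of $\Gamma_3^+$. So they also avoid it when $E$ is close to $E_3$. The $y$-axis is still geodesic and the $M_j$ are still mirrors. The minimisers are therefore $n$-arcs, and $E^{(n)}>E_3$.

Next take $n$-arcs whose energies tend to $E^{(n)}$. Their durations are bounded by (2). A subsequence converges to a bounded trajectory through the origin that meets the $x$-axis perpendicularly. It lies along neither axis, so by reflection it is a periodic orbit $\gamma$ with a transversal self-crossing.

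Consider the closure of the unbounded component of $\mathbb R^2\setminus\gamma$, cut apart where it touches itself. Its boundary is a geodesic polygon with at least one corner, and all its angles are less than $\pi$. By (M), a shortest loop around $\gamma$ in this domain is a smooth geodesic. It avoids the boundary, since otherwise it would follow $\gamma$ to a corner and leave the domain. The compactness argument above then gives a closed geodesic at slightly larger energies. Hence $E_1>E^{(n)}$.

Finally, suppose that $E^{(n)}$ does not tend to $E_3$. Then there are $n$-arcs with $n\to\infty$ whose energies tend to some $E>E_3$. They lie in a fixed disc, and their durations tend to infinity by (2). Centring time at their midpoints and passing to a limit gives a bounded trajectory in $x>0$ at energy $E$. By Lemma 1, this contradicts the definition of $E_3$. ∎

The authors of [4] also observed that transport changes little across the bifurcations. A short argument shows that it cannot jump.

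**Proposition 2.** *Let $A$ and $B$ be fixed disjoint closed discs, and let $C$ be the outside of a fixed circle enclosing them. Each of the nine fluxes between these regions is continuous in $E>0$.*

*Proof.* Parametrise the states leaving a region by arclength $l$ and the angle $\phi$ to the normal. A flux is the integral of $|p|\cos\phi\,dl\,d\phi$ over the states with a given next arrival.

The states that never arrive have measure zero, since otherwise they would sweep out infinite volume in a bounded part of the energy surface. The states that arrive tangentially also have measure zero, since their trajectories form a one-parameter family. For every other state, the destination is locally constant in $E$. Dominated convergence completes the proof. ∎

## V. Conclusions and Remarks

For the parameters of [4] and every energy $0<E\le0.01$, the dynamics between the dividing orbits is that of a negatively curved surface with three geodesic boundaries. This determines all the trapped trajectories in that region and the whole fate boundary. The manifolds of $\Gamma_1$ and $\Gamma_3^\pm$ form the edges of the individual bands. The manifolds of $\Gamma_2$ bound no band, although they are dense in the boundary. Every boundary point is a limit of all three fates.

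The order in which the three families were seen to disappear is forced by the geometry for every $d>k/\sqrt3$. The disappearance of $\Gamma_3$ is the accumulation point of infinitely many further bifurcations, and the fluxes between fixed regions are continuous through all of them.

Three limitations remain. For $d=k$ we have not proved hyperbolicity between $E=0.01$ and $E_3$, although Theorem 1 applies there whenever $\Gamma_3^\pm$ exist. We have not certified the numerical values of the bifurcation energies in [4]. Finally, circular stopping regions can add boundaries of their own, such as grazing trajectories, so the equality in Theorem 2(b) is asserted only for the natural regions.
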